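\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Well-posedness of a Two-phase Tumor Growth Model]
{A Short Proof of Well-posedness for a Two-phase Tumor Growth Model}
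\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a planar tumor surrounded by a layer of more mobile normal
tissue. Kim and Tong proved that the motion of the two interfaces is locally
well-posed for nearly radial data in $W^{2-1/p,p}$, $p>2$, with a smallness
threshold that is uniform as the layer becomes thin. We derive their theorem
from one explicitly solvable transmission problem and the contraction
principle, without estimating any singular integral on a curved interface.
The argument also covers the endpoint of their smallness condition, and it
gives uniqueness without their extra hypothesis on the growth rate.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This note gives a short, self-contained proof of the well-posedness theorem of
Kim and Tong \cite{KT} for a tumor growth model with two free boundaries.

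\subsection{The free boundary problem}
The model is the segregated and saturated case of a two-species system that
goes back to \cite{LLP}. Tumor cells of mobility $\mu$ fill a bounded domain
$\Omega\subset\BR^2$. Normal cells of mobility $\nu$ fill
$\tilde\Omega\setminus\Omega$, where $\Omega\Subset\tilde\Omega$. The pressure
$P$ solves
\begin{equation}\label{eq:P}
-\di(a\na P)=\chi_\Omega G(P)\ \text{ in }\tilde\Omega,\qquad
P|_{\pa\tilde\Omega}=0,\qquad
a=\mu\chi_\Omega+\nu\chi_{\tilde\Omega\setminus\Omega},
\end{equation}
and the interfaces $\gamma=\pa\Omega$ and $\tilde\gamma=\pa\tilde\Omega$ move
with outward normal speed $-a\,\pa_nP$. The growth rate $G\in C^1[0,\infty)$
is decreasing, positive at $0$, and vanishes at a point $P_M>0$. Throughout,
$0<\mu<\nu$.

\subsection{Related works and our approach}
The proof in \cite{KT} is the only one that we know of. It represents the
pressure by two double layer potentials and a volume potential on the moving
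domain. These are estimated along each interface, using kernel bounds and
series of Calder\'on commutators. One fixed-point argument then gives the
densities, and Schauder's theorem gives the interfaces. Uniqueness takes a
second set of estimates, and $G\in C^{1,1}$.

Without the source term, the problem is of Muskat type. For one interface,
well-posedness in subcritical spaces is proved in \cite{NP,AM}. Two interfaces
are treated in \cite{EMW}, by flattening and for data in the little H\"older
space $h^{2+\alpha}$, and in \cite{BM}, by potential theory. Castro and Zou
\cite{CZ} obtain a lifespan independent of the distance between two
interfaces, for equal viscosities and analytic data. The work closest to ours
in method is that of H.\,Q.\;Nguyen \cite{Ng}. He flattens a single interface,
solves the elliptic problem by perturbation in Chemin--Lerner norms \cite{CL},
and treats the evolution as a semilinear fractional heat equation.

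We follow that scheme, with two additions. The first is a choice of length
scale, explained below. The second is that we never estimate the nonlinear
terms at the level of two derivatives. We prove one Lipschitz estimate, at the
level of one derivative, simultaneously in a H\"older norm and in an
$L^p$-based norm. Comparing the solution with its own rotations then gives the
$W^{2,p}$-bounds. Gaining regularity from a symmetry is a classical idea,
familiar from difference quotients and from Angenent's parameter trick
\cite{An}. So is maximal regularity in Besov spaces \cite{DG}. From \cite{KT}
we borrow the form of the change of variables, the computation in Lemma
\ref{lem:radial}, and the splitting of the solution into a free evolution and
a small correction. No result of \cite{KT} is used.

\subsection{The source term and the thin layer}
The source $\chi_\Omega G(P)$ is not small and it reaches $\gamma$. Moreover,
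the relative gap $\delta$ between the interfaces may be arbitrarily small. To
handle both, we deform the domain only within a relative distance
$\ell=\sigma\delta$ of the interfaces, and we measure all functions at the
scale $\ell$. Here $\sigma$ is small but independent of $\delta$. At this
scale the other interface is far away, and its effect is $O(\sigma)$. The
variation of the source has an effect $O(\sigma^{1/p})$, by the maximum
principle. What remains is a pair of uncoupled fractional heat equations.

\section{Interface Motion near Concentric Circles}\label{sec:setup}

\subsection{Problem reformulation}
Testing \eqref{eq:P} with $(P-P_M)_+$ shows that a nonnegative solution is at
most $P_M$. We may therefore redefine $G$ to be $G(0)$ on $(-\infty,0]$ and $0$
on $[P_M,\infty)$. Then $G$ is Lipschitz and nonincreasing, and
$0\le G\le G(0)$. Minimizing a strictly convex energy gives a unique solution
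$P\in H^1_0(\tilde\Omega)$, and $0\le P\le P_M$.

Let $\gamma$ and $\tilde\gamma$ be the polar graphs of functions $0<f<F$ of
$\theta\in\BT=\BR/2\pi\mathbb{Z}$. The motion law reads
\begin{equation}\label{eq:motion}
f\pa_tf=-\mu|\gamma'|\,\pa_nP|_{\gamma},\qquad
F\pa_tF=-\nu|\tilde\gamma'|\,\pa_nP|_{\tilde\gamma},\qquad
(f,F)|_{t=0}=(f_0,F_0),
\end{equation}
with normal derivatives taken from the inside. Fix $p\in(2,\infty)$ and put
$\alpha=1-2/p$. A \emph{strong solution} is a pair
$f,F\in C_{[0,T]}C^{1,\alpha}(\BT)$, of class $C^1$ in time, such that $P$ is
$C^1$ up to the interfaces from each side and \eqref{eq:motion} holds
pointwise. Remark \ref{rmk:contour} shows that our solutions also satisfy the
contour equations by which \eqref{eq:motion} is expressed in \cite{KT}.

Given radii $0<r<R$, write
\[
f=r(1+h),\qquad F=R(1+H),\qquad u=(h,H).
\]
The norm of a pair is the sum of the norms of its entries. Let $P_*$ be the
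pressure for $\Omega=B_r$ and $\tilde\Omega=B_R$, and let
\[
c_*=-\frac1{2\pi r}\int_{B_r}G(P_*)\,dx,\qquad \tilde c_*=\frac rR\,c_*.
\]
These numbers are negative, since $G(P_*)\equiv0$ in $B_r$ would force
$P_*\equiv0$, whereas $G(0)>0$. With $\La=(-\pa_\theta^2)^{1/2}$, we use the
same seminorm as \cite{KT},
\[
\|\varphi\|_{\dot W^{2-1/p,p}}
=\|\pa_\theta^2e^{-t\La}\varphi\|_{L^p((0,\infty)\times\BT)}.
\]

\subsection{Main results}

\begin{thm}\label{thm:existence}
For every $K>0$ there is $\sigma=\sigma(p,\mu,\nu,G,K)\in(0,1)$ with the
following property. Suppose that $R/|\tilde c_*|\le K$ and
$0<\delta\le\frac{R-r}{10R}$. Let $u_0=(h_0,H_0)\in W^{2-1/p,p}(\BT)$, put
$N=\|u_0\|_{\dot W^{2-1/p,p}}$, and assume that
\begin{equation}\label{eq:small}
M:=\delta^{-1}\|u_0\|_{L^\infty}+\delta^\alpha N\le M_*:=\sigma^3.
\end{equation}
Then \eqref{eq:motion} has a strong solution on $[0,T]$, where
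$T=(\sigma\delta)^p$, with
\[
f,F\in C_{[0,T]}C^{1,\alpha}(\BT)\cap L^p_{[0,T]}W^{2,p}(\BT),\qquad
\pa_tf,\pa_tF\in C_{[0,T]}C^\alpha(\BT).
\]
It satisfies
\begin{gather}
\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}+2G(0)t,\label{eq:est0}\\
\|u\|_{C_{[0,T]}\dot C^{1,\alpha}}\le C(p)N,\quad
\|\pa_tu\|_{L^p_{[0,T]}\dot W^{1,p}}\le C(p,G)N,\quad
\|u\|_{L^p_{[0,T]}\dot W^{2,p}}\le C(p,\mu,\nu,K)N.\label{eq:est1}
\end{gather}
\end{thm}

\begin{rmk}
This contains \cite[Theorem 2.1]{KT}. There, $r$ and $R$ are the means of
$f_0$ and $F_0$, $\delta\ge\frac{R-r}{100R}$, and the small quantity is
\[
M_\varepsilon=\delta^{-1}\|u_0\|_{L^\infty}+\delta^{\alpha-\varepsilon}N\ge M,
\qquad\varepsilon>0.
\]
Take $K=R/|\tilde c_*|$. Multiplying \eqref{eq:est1} by
$\delta^{\alpha-\varepsilon}$ gives the three seminorm bounds of \cite{KT}.
Their remaining bound, $\delta^{-1}\|u(t)\|_{L^\infty}\le C(p,G)M_\varepsilon$,
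follows from \eqref{eq:est0} for $t\le\min\{T,\delta M_\varepsilon\}$. The
restriction $t\le\delta M_\varepsilon$ is also made in \cite[\S8.2]{KT}. Some
such restriction is necessary for this bound, because concentric circles have
$M_\varepsilon=0$ and do move.

In addition, Theorem \ref{thm:existence} allows $\varepsilon=0$, its threshold
$M_*$ does not involve $\delta R^2$, and the velocities have H\"older exponent
$\alpha$ in place of any exponent below $\min\{\frac14,\alpha\}$.
\end{rmk}

\begin{corol}\label{cor:long}
Let $\tilde T>0$. If $M$ is small enough, depending on $p,\mu,\nu,G,r,R,\delta$
and $\tilde T$, then the solution extends to $[0,\tilde T]$ with the same
regularity.
\end{corol}

The next result is \cite[Theorem 2.2]{KT} without the hypothesis
$G\in C^{1,1}$.

\begin{thm}\label{thm:uniqueness}
In the setting of Theorem \ref{thm:existence}, every strong solution on
$[0,T']\subset[0,T]$ with the same initial data coincides with the solution
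given there.
\end{thm}

\subsection{Flattening of the interfaces and scheme of the proof}
Put
\[
d=\ln\frac Rr\ge10\delta,\qquad \ell=\sigma\delta,\qquad
m=\frac{|\tilde c_*|}R,\qquad \kappa=\frac{\nu-\mu}{\nu+\mu}\in(0,1).
\]
Thus $\ell\le\frac\sigma{10}\min\{1,d\}$. From now on, $C$ and $c$ are positive
constants that depend only on $p,\mu,\nu,G,K$, and \emph{not on $\sigma$ or
$\delta$}. We shall decrease $\sigma$ finitely many times in terms of them.

Fix $\eta\in C_c^\infty(-1,1)$ with $\eta(0)=1$, and set
\begin{equation}\label{eq:psi}
\psi(y,\theta)=h(\theta)\,\eta\Big(\frac{y+d}\ell\Big)
+H(\theta)\,\eta\Big(\frac y\ell\Big),\qquad z=y+\ln(1+\psi).
\end{equation}
The function $\psi$ vanishes unless $y$ lies in
$I=(-d-\ell,-d+\ell)\cup(-\ell,\ell)$. If $\psi$ is small in $C^1$, then
$x=Re^z(\cos\theta,\sin\theta)$ is a $C^1$-diffeomorphism from
$\Sigma=(-\infty,0)\times\BT$ onto $\tilde\Omega\setminus\{0\}$. It sends
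$\{y=-d\}$ to $\gamma$ and $\{y=0\}$ to $\tilde\gamma$. The coefficient $a$
becomes a function of $y$, equal to $\mu$ for $y<-d$ and to $\nu$ for $y>-d$.
The space $H^1_0(\tilde\Omega)$ becomes
\[
\CH=\{v:\ \na v\in L^2(\Sigma),\ v|_{y=0}=0\},\qquad \na=(\pa_y,\pa_\theta).
\]
Since $(z,\theta)$ are conformal coordinates, the function $w=R^{-2}P\in\CH$
solves
\begin{equation}\label{eq:w}
-\di(aA\na w)=b\,G(R^2w),\qquad
A=\begin{pmatrix}(1+z_\theta^2)/z_y&-z_\theta\\-z_\theta&z_y\end{pmatrix},
\qquad b=z_ye^{2z}\chi_{\{y<-d\}}.
\end{equation}
Let $e_y=(1,0)$ and define the flux $q=-aA\na w\cdot e_y$. On either
interface, the right-hand side of \eqref{eq:motion} equals
$-a(P_z-z_\theta P_\theta)=R^2q$. Hence the motion law is
\begin{equation}\label{eq:V}
\pa_tu=V(u):=\Big(\frac{e^{2d}q(-d,\cdot)}{1+h},\ \frac{q(0,\cdot)}{1+H}\Big).
\end{equation}
For $u=0$ the solution $w_*$ depends only on $y$, and its flux is
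$q_*(y)=\int_{-\infty}^ybG(R^2w_*)$. Thus
\begin{equation}\label{eq:qstar}
a\na w_*=-q_*e_y,\qquad q_*=m\ \text{ on }[-d,0],\qquad
|q_*-m|\le G(0)\ell\ \text{ on }[-d-\ell,0].
\end{equation}
In particular $V(0)=(e^{2d}m,m)$. We define the remainder $\CR$ by
\begin{equation}\label{eq:R}
V(u)=V(0)-\lambda\La u+\CR(u),\qquad
\lambda=\operatorname{diag}(\lambda_1,\lambda_2)
=\operatorname{diag}(\kappa e^{2d}m,\ m).
\end{equation}
Then $\CR(0)=0$, and $\CR$ commutes with rotations. The main step is to show
that $\CR$ has Lipschitz constant $O(\sigma^{1/p})$ as an operator of order
one.

\subsection{Organization of the paper}
Section \ref{sec:pressure} proves this bound on $\CR$. Existence follows in
Section \ref{sec:existence}, and uniqueness in Section \ref{sec:uniqueness}.
Appendix \ref{sec:aux} proves the standard estimates that we need for products
and for the semigroup $e^{-t\La}$.

\section{Estimates for the Pressure and the Interface Velocities}
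\label{sec:pressure}

\subsection{Preliminaries}
The number $K$ controls the radial state.

\begin{lem}\label{lem:radial}
We have $K^{-1}\le m\le e^{2d}m\le G(0)/2$ and $R\le C$. In particular,
$e^{2d}\le C$ and $\kappa/K\le\lambda_i\le G(0)/2$.
\end{lem}
\begin{proof}
The first claim holds because $e^{2d}m=|c_*|/r\le G(0)/2$. By uniqueness,
$P_*$ is a function of $\rho=|x|$. On $(0,r)$ it solves
$-\mu(\rho P_*')'=\rho G(P_*)$ with $P_*'(0)=0$. Hence $P_*'\le0$,
$c_*=\mu P_*'(r^-)$, and
\[
\frac\mu2\big(P_*'^2\big)'=-\frac\mu\rho P_*'^2-G(P_*)P_*'\le-G(0)P_*'.
\]
Integration gives $c_*^2\le2\mu G(0)P_M$. So $R\le K|\tilde c_*|\le K|c_*|\le C$.
\end{proof}

Fix an even $\vartheta\in C_c^\infty(-2,2)$ that equals $1$ on $[-1,1]$. Let
$S_n$ be the Fourier multiplier $\vartheta(k/n)$ on $\BT$, and let
$\Delta_n=S_n-S_{n/2}$. The index $n$ always runs over $1,2,4,\dots$, so that
$\varphi=\bar\varphi+\sum_n\Delta_n\varphi$, where $\bar\varphi$ is the mean in
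$\theta$. For $1\le s\le\infty$, the operators $S_n$ are uniformly bounded on
$L^s(\BT)$, $e^{-t\La}$ has norm $1$ there, and
\begin{equation}\label{eq:bern}
\|\La\Delta_n\varphi\|_{L^s}\simeq\|\Delta_n\varphi'\|_{L^s}
\simeq n\|\Delta_n\varphi\|_{L^s},\qquad
\|e^{-t\La}\Delta_n\varphi\|_{L^s}\le Ce^{-cnt}\|\Delta_n\varphi\|_{L^s}.
\end{equation}
These are the usual $L^1$-bounds for the kernels of smooth multipliers
supported in $|k|\simeq n$. We also recall that
$\|\varphi\|_{\dot C^\alpha}\simeq\sup_nn^\alpha\|\Delta_n\varphi\|_{L^\infty}$;
see \cite[Chapter 2]{BCD}.

From now on $s\in\{p,\infty\}$. For a function of $(y,\theta)$, or of $\theta$
alone, put $|\varphi|_s=\esssup_y\|\varphi(y,\cdot)\|_{L^s(\BT)}$, and define
\begin{align*}
\|\varphi\|_{X_\infty}&=|\varphi|_\infty
 +\sup_{n\ell>1}(n\ell)^\alpha|\Delta_n\varphi|_\infty,&
\|\varphi\|_{X^1_\infty}&=\ell^{-1}|\varphi|_\infty
 +\sup_{n\ell>1}(n\ell)^\alpha n|\Delta_n\varphi|_\infty,\\
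\|\varphi\|_{X_p}&=|\varphi|_p+\sum_{n\ell>1}|\Delta_n\varphi|_p,&
\|\varphi\|_{X^1_p}&=\ell^{-1}|\varphi|_p+\sum_{n\ell>1}n|\Delta_n\varphi|_p.
\end{align*}
On $\BT$, the first row gives norms on $C^\alpha$ and $C^{1,\alpha}$, and the
second on $B^0_{p,1}$ and $B^1_{p,1}$, all adapted to the scale $\ell$. Each
norm in the second row is at most $C$ times the one above it. Splitting sums
at $n\ell=1$ and using the facts just recalled, we find that
\begin{gather}
\|\varphi\|_{X_\infty}\simeq|\varphi|_\infty
+\ell^\alpha\esssup_y\|\varphi(y,\cdot)\|_{\dot C^\alpha},\label{eq:holder}\\
\sum_n\min\{1,n\ell\}|\Delta_n\varphi|_s\le C\|\varphi\|_{X_s},\label{eq:sum}\\
\ell^{-1}\|u\|_{X_s}+\|u'\|_{X_s}+\|\La u\|_{X_s}\le C\|u\|_{X^1_s}.
\label{eq:X1}
\end{gather}
Source terms will be measured by
\[
\langle g\rangle_s
=\Big(\int_{-\infty}^0\|e^{-y}g(y,\cdot)\|_{L^s(\BT)}^p\,dy\Big)^{1/p}.
\]

\subsection{The flat transmission problem}

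\begin{lem}\label{lem:flat}
Let $E=(E^y,E^\theta)$ vanish for $y\notin I$, and suppose that
$\|E\|_{X_\infty}$ and $\langle g\rangle_\infty$ are finite. Let $v\in\CH$ be
the solution of
\begin{equation}\label{eq:flat}
-\di(a\na v+E)=g\quad\text{in }\Sigma,
\end{equation}
and let $Q=Q[E,g]=-(av_y+E^y)$. Then $v$, $v_\theta$ and $Q$ are continuous on
$\overline\Sigma$, and
\begin{align}
\|\na v\|_{X_s}+\|Q\|_{X_s}&\le C\big(\|E\|_{X_s}+\langle g\rangle_s\big),
\label{eq:flat1}\\
|v|_s&\le C\big(\ell^{1/p}\|E\|_{X_s}+\langle g\rangle_s\big).\label{eq:flat2}
\end{align}
If $g=0$ and $E=\na\psi$, with $\psi$ built from $u\in C^{1,\alpha}$ as in
\eqref{eq:psi}, then
\begin{equation}\label{eq:flat3}
\|Q(-d,\cdot)+\kappa\La h\|_{X_s}+\|Q(0,\cdot)+\La H\|_{X_s}
\le C\sigma\|u\|_{X^1_s}.
\end{equation}
\end{lem}

\begin{proof}
Every $\varphi\in\CH$ obeys
$\|\varphi(y,\cdot)\|_{L^2}\le|y|^{1/2}\|\na\varphi\|_{L^2(\Sigma)}$. So $v$
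exists and is unique by the Lax--Milgram lemma. As $a$ depends only on $y$,
the mean and the dyadic blocks of $v$ can be computed separately. For the
mean,
\[
\bar Q(y)=\int_{-\infty}^y\bar g,\qquad
\bar v(y)=\int_y^0a^{-1}\big(\bar Q+\bar E^y\big).
\]
Hence $|\bar Q(y)|\le Ce^y\langle g\rangle_s$ and
$|\bar v|\le C(\ell|E|_s+\langle g\rangle_s)$.

Denote $n$-th blocks by a subscript $n$, and extend $E$ and $g$ by zero to
$y>0$. On $\BR\times\BT$, the decaying solution of
$-\Phi_{yy}-\Phi_{\theta\theta}=\di E_n+g_n$ is given by
\begin{align*}
\La\Phi(y)&=\frac12\int_\BR e^{-|y-y'|\La}
\big[\pa_\theta E_n^\theta+g_n-\sgn(y-y')\La E_n^y\big](y')\,dy',\\
(\Phi_y+E^y_n)(y)&=\frac12\int_\BR e^{-|y-y'|\La}
\big[\La E_n^y-\sgn(y-y')(\pa_\theta E_n^\theta+g_n)\big](y')\,dy'.
\end{align*}
Both expressions are continuous in $y$. By \eqref{eq:bern}, H\"older's
inequality and $|I|=4\ell$,
\[
n|\Phi|_s+|\Phi_y+E_n^y|_s\le C\epsilon_n,\qquad
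\epsilon_n:=\min\{1,n\ell\}|E_n|_s+n^{-1+1/p}\langle g\rangle_s.
\]
We correct $\Phi$ by two terms that are harmonic on each side of $y=-d$:
\begin{equation}\label{eq:images}
\begin{aligned}
av_n&=\Phi+e^{y\La}\omega_1+\sgn(y+d)\,e^{-|y+d|\La}\omega_2,\\
Q_n&=-(\Phi_y+E_n^y)-\La e^{y\La}\omega_1+\La e^{-|y+d|\La}\omega_2.
\end{aligned}
\end{equation}
The flux $Q_n$ is continuous for any $\omega_1(\theta)$ and
$\omega_2(\theta)$. With $\CS=e^{-d\La}$, the function $v_n$ vanishes at $y=0$
and is continuous at $y=-d$ exactly when
\begin{equation}\label{eq:omega}
\omega_1=-\Phi(0)-\CS\omega_2,\qquad
\omega_2=\kappa\big(\Phi(-d)+\CS\omega_1\big).
\end{equation}
Since $\kappa<1$ and $\CS$ has norm $1$ on $L^s$, a Neumann series solves this
system, with $|\omega_1|_s+|\omega_2|_s\le C|\Phi|_s$ uniformly in $d$. So
\eqref{eq:images} is the $n$-th block of the solution, and
\[
n|v_n|_s+|Q_n|_s\le C\epsilon_n.
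\]
By \eqref{eq:sum}, $\sum_n\epsilon_n\le C(\|E\|_{X_s}+\langle g\rangle_s)$. For
$s=\infty$, the quantity $(n\ell)^\alpha\epsilon_n$ has the same bound, because
$\alpha<1-1/p$. This gives the continuity of $v,v_\theta,Q$ and the bound
\eqref{eq:flat1} for $v_\theta$ and $Q$. The bound for $v_y=-(Q+E^y)/a$
follows. To obtain \eqref{eq:flat2}, sum $\epsilon_n/n$ and use
$\min\{1,n\ell\}\le(n\ell)^{1/p}$.

Finally, let $g=0$ and $E=\na\psi$. Then $\bar Q=0$. This time we extend $E$ to
$y>0$ by \eqref{eq:psi}, which does not affect $v$, and we get
$\Phi=-\psi_n$. Equations \eqref{eq:images} and \eqref{eq:omega} give
\[
Q_n(-d)+\kappa\La h_n=-(1-\kappa)\La\CS\omega_1,\qquad
Q_n(0)+\La H_n=2\La\CS\omega_2.
\]
By \eqref{eq:bern}, the left-hand side of \eqref{eq:flat3} is therefore at most
\[
C\sum_n(1+n\ell)\,ne^{-cnd}|u|_s\le Cd^{-1}|u|_s
\le C\frac\ell d\|u\|_{X^1_s}\le C\sigma\|u\|_{X^1_s}.\qedhere
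\]
\end{proof}

\subsection{Stability of the interface velocities}
Let $\|u_i\|_{X^1_\infty}\le\sigma$ for $i=1,2$. We attach the index $i$ to the
quantities built from $u_i$, and we write $D_s=\|u_1-u_2\|_{X^1_s}$. By
\eqref{eq:psi} and \eqref{eq:X1},
\[
\|(\psi_i,\na\psi_i)\|_{X_\infty}\le C\sigma,\qquad
\|(\psi_1,\na\psi_1)-(\psi_2,\na\psi_2)\|_{X_s}\le CD_s.
\]
So the change of variables is legitimate for small $\sigma$. The matrix $A$ is
a smooth function of $(\psi,\na\psi)$ that equals $\mathrm{Id}$ at the origin,
and $Ae_y=e_y-\na\psi$ up to quadratic terms. Lemma \ref{lem:product} yields
\begin{equation}\label{eq:A}
\begin{gathered}
\|A_i-\mathrm{Id}\|_{X_\infty}\le C\sigma,\qquad\|A_1-A_2\|_{X_s}\le CD_s,\\
\|(A_1-A_2)e_y+\na(\psi_1-\psi_2)\|_{X_s}\le C\sigma D_s.
\end{gathered}
\end{equation}
Next, $b=e^{2y}(1+\psi)(1+\psi+\psi_y)\chi_{\{y<-d\}}$, and $b_1=b_2$ for
$y\notin I$. Hence
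\begin{equation}\label{eq:b}
0\le b_i\le Ce^{2y},\qquad\langle b_1-b_2\rangle_s\le C\ell^{1/p}D_s.
\end{equation}

\begin{lem}\label{lem:regularity}
If $\sigma$ is small and $\|u\|_{X^1_\infty}\le\sigma$, then
$\|\na w\|_{X_\infty}+\|q\|_{X_\infty}\le C$. Moreover, $q$ is continuous, and
$P$ is $C^1$ up to the interfaces from each side. In particular, $V(u)$ is well
defined.
\end{lem}
\begin{proof}
Freeze $g=bG(R^2w)$, so that $\langle g\rangle_\infty\le C$. Consider the map
that sends $\varphi\in\CH$ to the solution of \eqref{eq:flat} with
$E=a(A-\mathrm{Id})\na\varphi$. By the energy estimate it has Lipschitz
constant $C\sigma$ on $\CH$, so its only fixed point is $w$. By
\eqref{eq:flat1}, \eqref{eq:A} and Lemma \ref{lem:product}, it also has
Lipschitz constant $C\sigma$ for the norm $\|\na\varphi\|_{X_\infty}$.
Iterating from $0$ gives $\|\na w\|_{X_\infty}\le C$. Now Lemma \ref{lem:flat}
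applies to $w$, with $Q=q$. It bounds $q$ and shows that $w$, $w_\theta$ and
$q$ are continuous. Solving $q=-aA\na w\cdot e_y$ for $w_y$ completes the
proof.
\end{proof}

\begin{prop}\label{prop:main}
If $\sigma$ is small and $\|u_i\|_{X^1_\infty}\le\sigma$ for $i=1,2$, then
\begin{equation}\label{eq:main}
\|\CR(u_1)-\CR(u_2)\|_{X_s}\le C\sigma^{1/p}\|u_1-u_2\|_{X^1_s},
\qquad s\in\{p,\infty\}.
\end{equation}
Consequently, by \eqref{eq:X1},
$\|V(u_1)-V(u_2)\|_{X_s}\le C\|u_1-u_2\|_{X^1_s}$.
\end{prop}

\begin{proof}
Subtracting the equations \eqref{eq:w}, we find that $v=w_1-w_2$ satisfies
\[
-\di(a\na v+E)=g-\beta v,\qquad q_1-q_2=Q[E,g-\beta v],
\]
where
\begin{gather*}
E=a(A_1-\mathrm{Id})\na v+a(A_1-A_2)\na w_2,\qquad g=(b_1-b_2)G(R^2w_2),\\
\beta=-b_1\frac{G(R^2w_1)-G(R^2w_2)}{w_1-w_2}\qquad
(\beta=0\text{ where }w_1=w_2).
\end{gather*}
Since $G$ is Lipschitz and nonincreasing and $R\le C$, we have
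$0\le\beta\le Ce^{2y}$. Hence $\langle\beta\varphi\rangle_s\le C|\varphi|_s$
for all $\varphi$. By \eqref{eq:A}, \eqref{eq:b} and Lemmas
\ref{lem:regularity} and \ref{lem:product},
\begin{equation}\label{eq:Eg}
\|E\|_{X_s}\le C\sigma\|\na v\|_{X_s}+CD_s,\qquad
\langle g\rangle_s\le C\ell^{1/p}D_s.
\end{equation}
Note that $v$ is bounded and that $\|\na v\|_{X_s}$ is finite.

\setcounter{step}{0}
\begin{step}[The source term]
Let $L=-\di(a\na\,\cdot\,)$. Define $v^\flat,v^\sharp\in\CH$ by
$Lv^\flat=\di E+g$ and $Lv^\sharp=\beta|v^\flat|$. Then $v^\sharp\ge0$, and
\[
(L+\beta)\big(v^\sharp\pm(v-v^\flat)\big)
=\beta\big(v^\sharp+|v^\flat|\mp v^\flat\big)\ge0.
\]
Testing with negative parts gives $|v-v^\flat|\le v^\sharp$ pointwise. By
\eqref{eq:flat2}, $|v^\sharp|_s\le C|v^\flat|_s$, and so
$|v|_s\le C|v^\flat|_s$. Applying \eqref{eq:flat2} to $v^\flat$, we obtain
\begin{equation}\label{eq:source}
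\langle g-\beta v\rangle_s\le C\ell^{1/p}\big(\|E\|_{X_s}+D_s\big).
\end{equation}
\end{step}

\begin{step}[A Lipschitz bound]
By \eqref{eq:flat1}, \eqref{eq:Eg} and \eqref{eq:source},
$\|\na v\|_{X_s}+\|q_1-q_2\|_{X_s}\le C\sigma\|\na v\|_{X_s}+CD_s$. For small
$\sigma$ we conclude that
\begin{equation}\label{eq:lip}
\|\na v\|_{X_s}+\|q_1-q_2\|_{X_s}\le CD_s,\qquad
\langle g-\beta v\rangle_s\le C\sigma^{1/p}D_s.
\end{equation}
Apply this to the pair $(u_2,0)$ with $s=\infty$. Together with
\eqref{eq:qstar}, it gives
\begin{equation}\label{eq:near}
\|\chi_I(y)(a\na w_2+me_y)\|_{X_\infty}\le C\sigma.
\end{equation}
\end{step}

\begin{step}[The principal part]
Write $E=m\na(\psi_1-\psi_2)+\tilde E$, where
\[
\tilde E=a(A_1-\mathrm{Id})\na v+(A_1-A_2)(a\na w_2+me_y)
-m\big[(A_1-A_2)e_y+\na(\psi_1-\psi_2)\big].
\]
By \eqref{eq:A}, \eqref{eq:lip} and \eqref{eq:near}, each of these three terms
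has $X_s$-norm at most $C\sigma D_s$. By linearity,
\[
q_1-q_2=m\,Q[\na(\psi_1-\psi_2),0]+Q[\tilde E,g-\beta v].
\]
We use \eqref{eq:flat3} for the first term and \eqref{eq:flat1} for the second.
As $Q$ is continuous, \eqref{eq:flat1} bounds it on every circle
$\{y=\text{const}\}$. Thus
\begin{multline*}
\|(q_1-q_2)(-d,\cdot)+\kappa m\La(h_1-h_2)\|_{X_s}\\
+\|(q_1-q_2)(0,\cdot)+m\La(H_1-H_2)\|_{X_s}\le C\sigma^{1/p}D_s.
\end{multline*}
It remains to account for the denominators in \eqref{eq:V}. At $y=-d$,
\[
\frac{q_1}{1+h_1}-\frac{q_2}{1+h_2}-(q_1-q_2)
=-\frac{h_1(q_1-q_2)}{1+h_1}-\frac{q_2(h_1-h_2)}{(1+h_1)(1+h_2)}.
\]
This has $X_s$-norm at most $C\ell D_s$, by \eqref{eq:X1}, \eqref{eq:lip} and
Lemmas \ref{lem:regularity} and \ref{lem:product}. The same holds at $y=0$ with
$H_i$ in place of $h_i$. Since $e^{2d}\le C$, \eqref{eq:main} follows.\qedhere
\end{step}
\end{proof}

\begin{rmk}\label{rmk:contour}
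Let $\Gamma=-\frac1{2\pi}\ln|x|$ and $W=aP-\Gamma*(\chi_\Omega G(P))$. The
contour equations of \cite[\S2.2]{KT} are \eqref{eq:motion}, with $W$ written
as a sum of double layer potentials on $\gamma$ and $\tilde\gamma$. Under the
hypothesis of Lemma \ref{lem:regularity}, this representation holds with
$C^{1,\alpha}$ densities, so the two formulations agree.

Indeed, $\pa_nW$ is of class $C^\alpha$ on $\tilde\gamma$ and has zero integral
there. Extend $W$ outside $\tilde\Omega$ by the decaying harmonic function with
these Neumann data. Its harmonic conjugate has $C^{1,\alpha}$ Dirichlet data on
a $C^{1,\alpha}$ curve, so the extension is $C^{1,\alpha}$ up to $\tilde\gamma$
by Kellogg's theorem \cite[Theorem 8.34]{GT}. Now $W$ is harmonic off the two
curves, $\pa_nW$ does not jump, and the jumps of $W$ are of class
$C^{1,\alpha}$. Green's formula gives the representation.
\end{rmk}

\section{Local Existence}\label{sec:existence}

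\subsection{Proof of existence}
We write $L^s_T$ for $L^s(0,T)$, and $\Pi=(0,T)\times\BT$.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By \eqref{eq:V} and \eqref{eq:R}, we have to solve
\begin{equation}\label{eq:duhamel}
u=u^0+\CI\CR(u),
\end{equation}
where
\[
u^0(t)=e^{-t\lambda\La}u_0+tV(0),\qquad
\CI\varphi(t)=\int_0^te^{-(t-t')\lambda\La}\varphi(t')\,dt'.
\]
Recall that $T=\ell^p$ and $M\le\sigma^3$. By Lemma \ref{lem:radial},
$|V(0)|\le G(0)$.

\setcounter{step}{0}
\begin{step}[The fixed point]
Let
\[
\CB=\{u\in L^p_TX^1_p:\ \|u(t)\|_{X^1_\infty}\le\sigma\text{ for a.e. }t\}.
\]
This set is closed in $L^p_TX^1_p$, because the $X^1_\infty$-norm is lower
semicontinuous on $X^1_p$. By Proposition \ref{prop:main} and Lemma
\ref{lem:heat}, for $u_1,u_2\in\CB$ and small $\sigma$,
\begin{equation}\label{eq:contraction}
\|\CI\CR(u_1)-\CI\CR(u_2)\|_{L^s_TX^1_s}
\le C\sigma^{1/p}\|u_1-u_2\|_{L^s_TX^1_s}
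\le\tfrac12\|u_1-u_2\|_{L^s_TX^1_s}.
\end{equation}
Lemma \ref{lem:free} gives $\|u_0'\|_{C^\alpha}\le C(p)N$. Hence
\[
\|u_0\|_{X^1_\infty}\le\ell^{-1}\|u_0\|_{L^\infty}+C\ell^\alpha N
\le CM/\sigma\le C\sigma^2.
\]
Use \eqref{eq:contraction} with $u_2=0$ and $s=\infty$. Since $p>2$, for small
$\sigma$ every $u\in\CB$ satisfies
\begin{equation}\label{eq:ball}
\|u^0+\CI\CR(u)\|_{L^\infty_TX^1_\infty}
\le C\sigma^2+G(0)\ell^{p-1}+C\sigma^{1+1/p}\le\sigma/2.
\end{equation}
Thus the right-hand side of \eqref{eq:duhamel} maps $\CB$ into itself. It is a
contraction by \eqref{eq:contraction} with $s=p$. Let $u\in\CB$ be its fixed
point. For small $\sigma$ we have
$|\CR(u)|_\infty\le C\sigma^{1+1/p}\le G(0)$, and \eqref{eq:est0} follows.
\end{step}

\begin{step}[Second derivatives, by rotation]
By \eqref{eq:bern}, Lemma \ref{lem:free} and the choice of $T$,
\[
\|\pa_\theta u^0\|_{L^p_TX^1_p}\le T^{1/p}\ell^{-1}\|u_0'\|_{L^p}
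+C\Big\|\sum_n|\Delta_n\pa_\theta^2e^{-t\lambda\La}u_0|_p\Big\|_{L^p(0,\infty)}
\le CN.
\]
Let $\tau_\xi\varphi=\varphi(\cdot+\xi)$. This rotation preserves $\CB$ and
commutes with $\CI$ and $\CR$. Therefore
$\tau_\xi u=\tau_\xi u^0+\CI\CR(\tau_\xi u)$, and \eqref{eq:contraction} gives
\[
\|\tau_\xi u-u\|_{L^p_TX^1_p}\le2\|\tau_\xi u^0-u^0\|_{L^p_TX^1_p}\le C|\xi|N.
\]
Put $\tilde u=\CI\CR(u)$. By \eqref{eq:contraction} and \eqref{eq:main},
\[
\|\tau_\xi\tilde u-\tilde u\|_{L^p_TX^1_p}
+\|\tau_\xi\CR(u)-\CR(u)\|_{L^p_TX_p}\le C\sigma^{1/p}|\xi|N.
\]
Divide by $|\xi|$, use \eqref{eq:X1}, and let $\xi\to0$. It follows that
$\pa_\theta^2\tilde u$ and $\pa_\theta\CR(u)$ lie in $L^p(\Pi)$, with norms at
most $C\sigma^{1/p}N$. Moreover $\pa_t\tilde u=-\lambda\La\tilde u+\CR(u)$, and
$\|\La\varphi\|_{L^p}\le C(p)\|\varphi'\|_{L^p}$ by the theorem of M.~Riesz.
After a last decrease of $\sigma$,
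\begin{equation}\label{eq:correction}
\|\pa_\theta^2\tilde u\|_{L^p(\Pi)}+\|\pa_t\pa_\theta\tilde u\|_{L^p(\Pi)}
\le C\sigma^{1/p}N\le N.
\end{equation}
\end{step}

\begin{step}[Estimates and continuity in time]
Extend $\tilde u$ by zero to $t<0$. This creates no jump, since
$\tilde u(0)=0$. By \eqref{eq:correction} and Morrey's inequality
\eqref{eq:morrey}, $\pa_\theta\tilde u$ belongs to $C_{[0,T]}C^\alpha$ with norm
at most $C(p)N$. The same is true of $\pa_\theta u^0$ by Lemma \ref{lem:free}.
The mean of $u$ is continuous by \eqref{eq:duhamel}. So
$u\in C_{[0,T]}C^{1,\alpha}$, and the first bound in \eqref{eq:est1} holds.

Rescaling time in the definition of $N$ and using Lemma \ref{lem:radial}, we
get
\[
\|\pa_t\pa_\theta u^0\|_{L^p(\Pi)}\le C(p)G(0)^{1-1/p}N,\qquad
\|\pa_\theta^2u^0\|_{L^p(\Pi)}\le(K/\kappa)^{1/p}N.
\]
Adding \eqref{eq:correction} gives the other two bounds in \eqref{eq:est1}.

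Finally, $\pa_tu=V(u)$ in the sense of distributions, and
$V(u)\in C_{[0,T]}C^\alpha$ by Proposition \ref{prop:main}. Hence
$\pa_tu\in C_{[0,T]}C^\alpha$. By Lemma \ref{lem:regularity}, $u$ is a strong
solution.\qedhere
\end{step}
\end{proof}

\subsection{Continuation of the solution}

\begin{proof}[Proof of Corollary \ref{cor:long}]
For $u_0=0$, Theorem \ref{thm:existence} gives a solution $u_*$ that does not
depend on $\theta$. Its radii obey $r\dot r=R\dot R$ and
$0\le\dot r\le G(0)r/2$. As long as it is continued within $[0,\tilde T+1]$,
the pair $(r(t),R(t))$ therefore stays in a fixed compact subset of
$\{0<r<R\}$. The number $m$ is positive, and it is continuous in $(r,R)$ by
Proposition \ref{prop:main} applied to constants. So one pair $(K,\delta)$, and
hence one pair $(M_*,T)$, serves for all these radii. Passing to this $\delta$
changes $M$ by a bounded factor. In particular, the radial solution exists on
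$[0,\tilde T+1]$.

For general $u_0$, \eqref{eq:contraction} with $s=\infty$ gives
$\|(u-u_*)(T)\|_{X^1_\infty}\le2\|u_0\|_{X^1_\infty}\le CM/\sigma$. Also
$\|u(T)\|_{\dot W^{2-1/p,p}}\le CN$. For $u^0$ this is clear from the
definition. For $\tilde u$ it follows from \eqref{eq:correction}, because the
trace maps $W^{1,p}((-\infty,T)\times\BT)$ boundedly into $W^{1-1/p,p}(\BT)$
\cite[\S\S2.7.2, 2.12.2]{Tr}. Relative to the radii $(r(T),R(T))$, the data at
time $T$ thus have size at most $CM$ in the sense of \eqref{eq:small}. If
$C^jM\le M_*$ with $j=\lceil\tilde T/T\rceil$, we can apply Theorem
\ref{thm:existence} $j$ times.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Let $u$ be the solution constructed above, and let $\hat u$ be a strong
solution on $[0,T']$ with the same data. Both are continuous in $X^1_\infty$,
and $\|u(t)\|_{X^1_\infty}\le\sigma/2$ by \eqref{eq:ball}. Let $T''\in(0,T']$
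be the largest time such that $\|\hat u(t)\|_{X^1_\infty}\le\sigma$ on
$[0,T'']$. On this interval $\hat u$ solves \eqref{eq:V}, and hence
\eqref{eq:duhamel}. Estimate \eqref{eq:contraction} holds equally on
$[0,T'']$, so $\hat u=u$ there. In particular
$\|\hat u(T'')\|_{X^1_\infty}\le\sigma/2$, which forces $T''=T'$.
\end{proof}

\appendix
\section{Auxiliary Estimates}\label{sec:aux}
The estimates below are standard. We prove them to show that their constants
do not depend on $\ell$.

\subsection{Products and compositions}

\begin{lem}\label{lem:product}
For $s\in\{p,\infty\}$ we have
$\|\varphi\zeta\|_{X_s}\le C\|\varphi\|_{X_\infty}\|\zeta\|_{X_s}$. If $\CA$ is
a fixed smooth function near $0\in\BR^3$, and
$\|\zeta_1\|_{X_\infty},\|\zeta_2\|_{X_\infty}\le\epsilon$ with $\epsilon$
small, then
\[
\|\CA(\zeta_1)-\CA(\zeta_2)-D\CA(0)(\zeta_1-\zeta_2)\|_{X_s}
\le C\epsilon\|\zeta_1-\zeta_2\|_{X_s}.
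\]
\end{lem}
\begin{proof}
For $s=\infty$ the product estimate follows from \eqref{eq:holder}. For $s=p$,
split $\zeta$ into the blocks $\Delta_k\zeta$ with $k\ell>1$ and the remaining
low-frequency piece. The norms $|\cdot|_p$ of these pieces add up to at most
$2\|\zeta\|_{X_p}$. Let $\zeta^\circ$ be one of them. For all but at most five
of the indices $n>1/\ell$, its spectrum lies in $\{|k|\le n/4\}$ or in
$\{|k|\ge4n\}$. For such $n$ we have $\Delta_n(\zeta^\circ S_{n/8}\varphi)=0$,
and so
\[
|\Delta_n(\varphi\zeta^\circ)|_p
\le C|\varphi-S_{n/8}\varphi|_\infty|\zeta^\circ|_p
\le C(n\ell)^{-\alpha}\|\varphi\|_{X_\infty}|\zeta^\circ|_p.
\]
For the other $n$ we use the bound $C|\varphi|_\infty|\zeta^\circ|_p$. Summing
over $n$ and over the pieces proves the product estimate.

The expression in the second claim is the product of $\zeta_1-\zeta_2$ with
\[
\int_0^1\big[D\CA(\zeta_2+t(\zeta_1-\zeta_2))-D\CA(0)\big]\,dt.
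\]
By \eqref{eq:holder}, this factor has $X_\infty$-norm at most $C\epsilon$.
\end{proof}

\subsection{The fractional heat equation}

\begin{lem}\label{lem:heat}
If $T\le\ell$ and $s\in\{p,\infty\}$, then
$\|\CI\varphi\|_{L^s_TX^1_s}\le C\|\varphi\|_{L^s_TX_s}$.
\end{lem}
\begin{proof}
We have $\ell^{-1}|\CI\varphi(t)|_s\le\ell^{-1}\int_0^t|\varphi|_s$, and the
$L^s_T$-norm of this is at most $(T/\ell)\|\varphi\|_{L^s_TX_s}$. By
\eqref{eq:bern} and Lemma \ref{lem:radial},
\[
n|\Delta_n\CI\varphi(t)|_s
\le C\int_0^tne^{-cn(t-t')}|\Delta_n\varphi(t')|_s\,dt'.
\]
This settles the case $s=\infty$. For $s=p$, take $0\le\zeta\in L^{p'}(0,T)$.
Then $\int_{t'}^Tne^{-cn(t-t')}\zeta(t)\,dt\le C\mathcal M\zeta(t')$ for all
$n$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Hence
\[
\int_0^T\zeta\sum_{n\ell>1}n|\Delta_n\CI\varphi|_p\,dt
\le C\int_0^T\mathcal M\zeta\,\|\varphi\|_{X_p}\,dt'
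\le C\|\zeta\|_{L^{p'}}\|\varphi\|_{L^p_TX_p},
\]
and the claim follows by duality.
\end{proof}

We use Morrey's inequality in the following form. Let $J$ be a closed
half-line. If $\varphi(t,\theta)$ has zero mean in $\theta$ and
$\na_{t,\theta}\varphi\in L^p(J\times\BT)$, then
\begin{equation}\label{eq:morrey}
\varphi\in C(J;C^\alpha(\BT)),\qquad
\sup_{t\in J}\|\varphi(t)\|_{C^\alpha}
\le C(p)\|\na_{t,\theta}\varphi\|_{L^p(J\times\BT)}.
\end{equation}
The continuity in time follows by applying the inequality to the difference
between $\varphi$ and its time translates.

\begin{lem}\label{lem:free}
Let $u_0\in W^{2-1/p,p}(\BT)$ and $N=\|u_0\|_{\dot W^{2-1/p,p}}$. Then
$\pa_\theta e^{-t\La}u_0$ is continuous from $[0,\infty)$ to $C^\alpha(\BT)$,
and
\[
\sup_{t\ge0}\|\pa_\theta e^{-t\La}u_0\|_{C^\alpha}
+\Big\|\sum_n|\Delta_n\pa_\theta^2e^{-t\La}u_0|_p\Big\|_{L^p(0,\infty)}
\le C(p)N.
\]
\end{lem}
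\begin{proof}
By the theorem of M.~Riesz, the space-time gradient of
$\pa_\theta e^{-t\La}u_0$ has $L^p$-norm at most $C(p)N$. So \eqref{eq:morrey}
gives the continuity and the first bound. Next, let
$U(t)=\pa_\theta^2e^{-t\La}u_0$. Then
$\Delta_nU(t)=\int_t^\infty\La e^{-t'\La/2}\Delta_nU(t'/2)\,dt'$, and
\eqref{eq:bern} gives
\[
\sum_n|\Delta_nU(t)|_p\le C\int_t^\infty\sum_nne^{-cnt'}|U(t'/2)|_p\,dt'
\le C\int_t^\infty|U(t'/2)|_p\,\frac{dt'}{t'}.
\]
We conclude with Hardy's inequality,
$\|\int_t^\infty\zeta(t')\,dt'/t'\|_{L^p(0,\infty)}\le p\|\zeta\|_{L^p(0,\infty)}$.
\end{proof}

\end{document}
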